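\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pt}{\mathbf{p}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Sidon sets that embed in orthogonal polarity graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tait and Timmons proved that the Cayley sum graph of a Bose-Chowla Sidon set is an induced subgraph of the Erd\H{o}s-R\'enyi polarity graph $ER_q$. We extend their theorem to a characterization. Let $A$ be a Sidon set of size $k\ge 34$ in an abelian group of order $n$, subject to a mild generating condition. If $n<k^2(k-1)/4$, then the sum graph of $A$ is a subgraph of $ER_q$ if and only if $A$ comes from one of the five classical Sidon sets over $\F_q$. This range is best possible up to a factor of $4+o(1)$. With no restriction on $n$, the bipartite sum graph of $A$ is a subgraph of some $ER_q$ if and only if $A$ lies on a non-Gorenstein curve in its generalized Jacobian. As an application, we prove the conjecture of Eberhard and Manners on dense Sidon sets for every set whose sum graph embeds in some $ER_q$.
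\end{abstract}

\section{Introduction}

Dense graphs without a 4-cycle have two standard sources. The first is finite geometry. For a prime power $q$, the \emph{Erd\H{o}s-R\'enyi graph} $ER_q$ has the points of $PG(2,q)$ as vertices, and its edges are the pairs of distinct points that are orthogonal for the dot product on $\F_q^3$. These graphs determine the Tur\'an number of $C_4$ asymptotically \cite{brown,ers}, and for large $q$ they are extremal \cite{furedi}.

The second source is additive. A subset $A$ of a finite abelian group $\Gamma$ is a \emph{Sidon set} if $a+b=c+d$ with $a,b,c,d\in A$ forces $\{a,b\}=\{c,d\}$. We always write $k=|A|$ and $n=|\Gamma|$.

\begin{definition}
The sum graph $G(\Gamma,A)$ has vertex set $\Gamma$, and $x\neq y$ are joined when $x+y\in A$. The bipartite sum graph $B(\Gamma,A)$ has two copies of $\Gamma$ as its parts, and $x$ in the first part is joined to $y$ in the second when $x+y\in A$.
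\end{definition}

Tait and Timmons \cite{tt} connected the two sources by proving that the sum graph of a Bose-Chowla set \cite{bc} in $\Z_{q^2-1}$ is an induced subgraph of $ER_q$. The corresponding result for Singer sets is in \cite{efs}. Eberhard and Manners \cite{em} showed that all five classical families of Sidon sets come from abelian collineation groups of $PG(2,q)$, and that such groups give essentially no other examples. Forey, Fres\'an, and Kowalski \cite{ffk} obtained the same five families from the projective line with a modulus of degree three. We use the following concrete form of their description.

For a field $K$ and a monic cubic $f\in K[t]$, put
\[
R_f=K[t]/(f),\qquad J_f=R_f^*/K^*,\qquad T=K+Kt\subset R_f ,
\]
and let $S_f\subset J_f$ be the set of classes of units in $T$. By unique factorization, $S_f$ is a Sidon set. When $K=\F_q$, the five factorization types of $f$ give the sets of Singer, Bose-Chowla, Hughes, Spence, and Erd\H{o}s-Tur\'an.

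\begin{definition}
A set $A\subset\Gamma$ is classical over $K$ if $A=\iota^{-1}(\gamma S_f)$ for some monic cubic $f\in K[t]$, some $\gamma\in J_f$, and some injective homomorphism $\iota:\Gamma\to J_f$.
\end{definition}

For example, let $\theta$ generate $\F_{q^2}^*$ and let $f$ be $t$ times the minimal polynomial of $\theta^{-1}$ over $\F_q$. The map $[h]\mapsto h(\theta^{-1})/h(0)$ identifies $J_f$ with $\F_{q^2}^*$, and $\theta S_f$ with the Bose-Chowla set $\theta+\F_q$. Thus the next proposition contains the theorem of Tait and Timmons. It is essentially known from the papers above, and we include its short proof.

\begin{proposition}\label{prop:classical}
If $A$ is classical over $\F_q$, then $G(\Gamma,A)$ is isomorphic to an induced subgraph of $ER_q$.
\end{proposition}

Our aim is to decide exactly which Sidon sets have this property. The classification in \cite{em} starts from a group that acts on the plane. An embedding of graphs need not respect the group, and $q$ may be arbitrarily large compared with $n$.

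Call $A$ \emph{nondegenerate} if $k\ge3$ and, for every $c\in A$, the differences of $A\setminus\{c\}$ generate $\Gamma$. This is automatic for a Sidon set with $k\ge 3$ and $n\le 2(k-1)(k-2)$. Our first theorem gives a converse to Proposition \ref{prop:classical} for sets as small as a constant times $n^{1/3}$.

\begin{theorem}\label{th:main}
Let $q$ be a prime power, and let $A\subset\Gamma$ be a nondegenerate Sidon set with $k\ge34$ and $n<k^2(k-1)/4$.

\noindent (i) $G(\Gamma,A)$ is isomorphic to a subgraph of $ER_q$ if and only if $A$ is contained in a set that is classical over $\F_q$.

\noindent (ii) $G(\Gamma,A)$ is isomorphic to an induced subgraph of $ER_q$ if and only if $A$ is classical over $\F_q$.
\end{theorem}

The bound on $n$ cannot be raised by more than a factor of $4+o(1)$.

\begin{proposition}\label{prop:sharp}
For every sufficiently large prime power $q\equiv1\pmod 6$, there is a nondegenerate Sidon set with $k=q-4$ and $n=(k+3)^3$ whose sum graph is a subgraph of $ER_{q^2}$, but which is not contained in a classical set over any field.
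\end{proposition}

To describe what happens for larger $n$, we need curves of higher genus. A \emph{curve} will mean an integral projective curve $C$, possibly singular, over an algebraically closed field. Let $\Pic^d(C)$ be its variety of line bundles of degree $d$. We say that $A\subset\Gamma$ is \emph{cut out by} $C$ if there are an injective homomorphism $\iota:\Gamma\to\Pic^0(C)$ and an element $\gamma\in\Pic^1(C)$ with
\[
A=\{s\in\Gamma:\ \gamma\otimes\iota(s)\cong\OO_C(P)\text{ for a smooth point }P\in C\}.
\]

\begin{theorem}\label{th:curves}
Let $p$ be a prime and let $A\subset\Gamma$ be a nondegenerate Sidon set.

\noindent (i) $B(\Gamma,A)$ is isomorphic to a subgraph of $ER_q$ for some power $q$ of $p$ if and only if $A$ is contained in a set cut out by a non-Gorenstein curve over $\overline{\F}_p$.

\noindent (ii) $B(\Gamma,A)$ is isomorphic to an induced subgraph of $ER_q$ for some power $q$ of $p$ if and only if $A$ is cut out by such a curve.

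\noindent When $k\ge34$, both ``only if'' statements also hold for $G(\Gamma,A)$.
\end{theorem}

The Gorenstein condition is recalled in Section 4. A smooth curve becomes non-Gorenstein when an effective divisor of degree at least three is pinched to a point. Hence the Sidon sets of \cite{ffk} with a modulus of degree at least three provide examples of every genus.

Eberhard and Manners \cite[Conjecture 5.1]{em} conjectured that if $A$ is a Sidon set with $n=(1+o(1))k^2$, then $\Gamma$ acts faithfully on a projective plane with $(1+o(1))n$ points, in such a way that all elements of $A$ carry one given point into one given line. We prove this whenever the sum graph embeds in some $ER_q$, however large $q$ is.

\begin{theorem}\label{th:dense}
There are constants $\varepsilon>0$ and $k_0$ with the following property. Let $A\subset\Gamma$ be a Sidon set with $k\ge k_0$ and $n\le(1+\varepsilon)k^2$. If $G(\Gamma,A)$ or $B(\Gamma,A)$ is isomorphic to a subgraph of some $ER_q$, then there are a prime power $r$, a monic cubic $f\in\F_r[t]$, and an isomorphism from $\Gamma$ onto $J_f$ that maps a translate of $A$ into $S_f$.
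\end{theorem}

The plane required by the conjecture is then $\PP(R_f)=PG(2,r)$. In a different direction, Low and Schmidt \cite{ls} recently proved that every abelian direct product difference set is classical. Their hypothesis concerns the differences of $A$ rather than an embedding.

Our method draws on the theory of integrable systems. An embedded sum graph is a periodic \emph{Desargues map} in the sense of Doliwa \cite{dol1,dol2}, and Lemma \ref{le:module} is an algebraic form of the multidimensional compatibility studied there. The passage between such maps and curves in Section 4 is modeled on the Krichever-Mumford correspondence for commuting difference operators \cite{mumford} and on the algebro-geometric solutions of the Hirota equation \cite{kwz}.

Section 2 contains the proofs of the two propositions, together with two lemmas used throughout. Theorems \ref{th:main}, \ref{th:curves}, and \ref{th:dense} are proved in Sections 3, 4, and 5, respectively. Section 6 lists what remains open.

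\section{Preliminary results and proofs of Propositions \ref{prop:classical} and \ref{prop:sharp}}

Let $\tau:R_f\to K$ take the coefficient of $t^2$ in the basis $1,t,t^2$, so that $\ker\tau=T$. The Gram matrix of $\tau(uv)$ has ones on its antidiagonal and zeros above it. Hence $\tau(\gamma^{-1}uv)$ is a nondegenerate symmetric bilinear form for each unit $\gamma$. In every characteristic, such a form on $\F_q^3$ is a scalar multiple of the dot product in a suitable basis (see \cite{hirschfeld}). For $K=\F_q$, its orthogonality graph on $\PP(R_f)$ is therefore $ER_q$.

\medskip

\begin{proof}[Proof of Proposition \ref{prop:classical}]
Let $A=\iota^{-1}(\gamma S_f)$, and view $J_f$ as a subset of $\PP(R_f)$. The points $\iota(x)$ and $\iota(y)$ are orthogonal for $\tau(\gamma^{-1}uv)$ exactly when $\iota(x+y)\in\gamma S_f$, that is, when $x+y\in A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
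Let $f\in\F_q[t]$ have three distinct roots $\alpha_1,\alpha_2,\alpha_3\in\F_q^*$. Choose $\omega\in\F_{q^2}\setminus\F_q$ with $\nu=\omega^2\in\F_q$. Put
\[
\Gamma=J_f\times\F_q^*\cong\Z_{q-1}^3,\qquad
A=\Big\{\Big([t-a],-\frac{f(0)}{\nu a}\Big):a\in\F_q^*,\ f(a)\ne0\Big\}.
\]
The first coordinate shows that $A$ is a Sidon set of size $q-4$. On $A$, a nontrivial character of $\Gamma$ is a constant times $\chi_0(a)\prod_{i=1}^3\chi_i(\alpha_i-a)$, where the multiplicative characters $\chi_0,\dots,\chi_3$ are not all trivial. Its sum over $A$ is $O(\sqrt q)$ by Weil's bound \cite[Theorem 5.41]{ln}. For large $q$ it cannot be constant on $k-1$ elements of $A$, so $A$ is nondegenerate.

Realize $ER_{q^2}$ on $\PP(R_f\otimes\F_{q^2})$ with the form $\tau(t^{-1}uv)$, and define
\[
\phi([\xi],u)=[\xi\,(t-\omega u)].
\]
Since $\tau(t^{-1})=-1/f(0)$, we have
\[
\tau\big(t^{-1}(t-a)(t-\omega u)(t-\omega u')\big)=1+\frac{a\nu uu'}{f(0)} .
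\]
Thus $\phi$ sends adjacent vertices to orthogonal points. Suppose that $\phi([\xi],u)=\phi([\xi'],u')$. Multiplying by $\xi^{-1}(t+\omega u')$, we see that $t^2+\omega(u'-u)t-\nu uu'$ is a scalar multiple of $\xi^{-1}\xi'(t^2-\nu u'^2)\in R_f$. This forces $u=u'$. As $t-\omega u$ is a unit, $[\xi]=[\xi']$ as well. So $\phi$ is an embedding.

Finally, over an algebraically closed field, the group $J_h$ of any cubic $h$ is the product of a unipotent group and a torus of dimension at most two. It can contain $\Z_l^3$, with $l$ prime, only if $l$ is the characteristic. Since $\Gamma$ contains both $\Z_2^3$ and $\Z_3^3$, it embeds in no $J_h$.
\end{proof}

For the remainder of this section, $A\subset\Gamma$ is a Sidon set with $k\ge3$. We regard points and lines of $PG(2,K)$ as subspaces of $K^3$.

\begin{definition}
A realization of $A$ over $K$ consists of distinct points $\pt(x)$, $x\in\Gamma$, and distinct lines $\ell(y)$, $y\in\Gamma$, such that $\pt(x)\subset\ell(x+a)$ for all $x\in\Gamma$ and $a\in A$. Its closure is the set
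\[
\overline A=\{s\in\Gamma:\pt(x)\subset\ell(x+s)\text{ for all }x\in\Gamma\}\supset A .
\]
\end{definition}

\begin{lemma}\label{le:realization}
An embedding of $B(\Gamma,A)$ in $ER_q$ gives a realization of $A$ over $\F_q$. So does an embedding of $G(\Gamma,A)$, provided $k\ge34$. In both cases $\overline A=A$ if the embedding is induced.
\end{lemma}

\begin{proof}
If $\phi$ and $\phi'$ embed the two parts of $B(\Gamma,A)$, take $\pt(x)=\phi(-x)$ and $\ell(y)=\phi'(y)^\perp$. Both assertions are then immediate.

If $\phi$ embeds $G(\Gamma,A)$, take $\pt(x)=\phi(-x)$ and $\ell(y)=\phi(y)^\perp$. The Sidon property makes doubling injective on $A$. In particular, for each $s$ there is an $x$ with $-x\ne x+s$, so an induced embedding has $\overline A\subset A$.

An incidence $\pt(x)\subset\ell(y)$ with $y-x\in A$ comes from an edge unless $x+y=0$. Suppose that $x+y=0$, and put $a_3=y-x$. Given elements $a_1,a_2,a_4,a_5$ of $A$ such that $a_1,\dots,a_5$ are distinct, let $w=x-a_1-a_2$ and, for distinct indices, let
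\[
x_{ij}=w+a_i+a_j,\qquad y_{ijl}=w+a_i+a_j+a_l .
\]
Then $x_{12}=x$ and $y_{123}=y$. By the Sidon property, the ten elements $x_{ij}$ are distinct, as are the ten elements $y_{ijl}$. Each of the 29 other incidences $\pt(x_{ij})\subset\ell(y_{ijl})$ comes from an edge unless
\[
2a_i+2a_j+a_l=2a_1+2a_2+a_3 .
\]
After cancellation this equation involves at least one of $a_1,a_2,a_4,a_5$, and all its coefficients are $\pm1$ or $\pm2$. If we choose $a_1,a_2,a_4,a_5$ in order, each equation excludes at most one value of its last variable. Since $k>29+4$, we can arrange that all 29 incidences hold.

The last incidence now follows from Desargues' theorem. Explicitly, for $i=1,2,3$, write a fixed nonzero vector of $\pt(x_{45})$ as $u_i-v_i$, where $u_i$ spans $\pt(x_{i4})$ and $v_i$ spans $\pt(x_{i5})$. Then $u_i-u_j=v_i-v_j$ spans $\ell(y_{ij4})\cap\ell(y_{ij5})=\pt(x_{ij})$. Hence $\pt(x_{12})\subset\pt(x_{13})+\pt(x_{23})=\ell(y_{123})$.
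\end{proof}

A realization attaches spaces of dimensions one and two to each element of $\Gamma$. The next lemma continues this pattern through all dimensions. For $z\in\Gamma\times\Z$ and $a\in A$, we write $z\pm a$ for $z\pm(a,1)$. The \emph{level} of $z=(s,d)$ is $d$.

\begin{lemma}\label{le:module}
Given a realization of $A$ over $K$, there are a $(\Gamma\times\Z)$-graded module $M=\bigoplus_zM_z$ over the polynomial ring $K[t_a:a\in A]$, with $t_a$ of degree $(a,1)$, and a linear map $\pi:M\to K^3$ with $\pi t_a=\pi$ for all $a$, such that the following hold.

\noindent (i) $\dim M_{(s,d)}=\max\{d+1,0\}$, and $\pi$ maps $M_{(s,0)}$, $M_{(s,1)}$, $M_{(s,2)}$ onto $\pt(s)$, $\ell(s)$, $K^3$, respectively.

\noindent (ii) Each $t_a$ is injective on $M$.

\noindent (iii) If $a\ne b$ and $t_bm\in t_aM$, then $m\in t_aM$.
\end{lemma}

\begin{proof}
We first reformulate (iii), assuming (i) and (ii). Let $z$ have level $d\ge1$. The hyperplanes $t_aM_{z-a}$ and $t_bM_{z-b}$ of $M_z$ both contain $t_at_bM_{z-a-b}$, which has dimension $d-1$. So (iii) for $t_bm\in M_z$ says precisely that these hyperplanes are distinct. It is also equivalent to the exactness of
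\begin{equation}\label{eq:exact}
0\to M_{z-a-b}\xrightarrow{(t_b,-t_a)}M_{z-a}\oplus M_{z-b}\xrightarrow{t_a+t_b}M_z\to0 .
\end{equation}

In levels $0,1,2$, let $M_z$ be the subspace of $K^3$ named in (i), and let $t_a$ and $\pi$ be the inclusions. Condition (iii) holds because the points are distinct and the lines are distinct.

Now let $z$ have level $d\ge3$, and assume that the lower levels have been constructed. Fix distinct $a,b\in A$, and define $M_z$ and the maps $t_a,t_b$ into it by (\ref{eq:exact}). Then $\dim M_z=d+1$, both maps are injective, and $\pi$ extends to $M_z$. For $c\ne a,b$, define $t_c$ on $M_{z-c}$ by
\[
t_c(t_aw+t_bw')=t_a(t_cw)+t_b(t_cw').
\]
This is well defined by (\ref{eq:exact}) for $z-c$. It satisfies $\pi t_c=\pi$ and commutes with $t_a$ and $t_b$. Two such maps $t_c,t_{c'}$ commute on $M_{z-c-c'}$, because that space has level at least one and so is spanned by the images of $t_a$ and $t_b$.

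Suppose that $m=t_aw+t_bw'\in M_{z-c}$ and $t_cm\in t_aM$. Then $t_b(t_cw')\in t_aM$. By (\ref{eq:exact}) we get $t_cw'\in t_aM$, and by induction $w'\in t_aM$. Thus $m\in t_aM$. In particular, if $t_cm=0$, then $m=t_am'$ with $t_at_cm'=0$, and so $m=0$. This proves (ii). It also shows that for every $c\ne a$,
\[
t_cM_{z-c}\cap t_aM_{z-a}=t_a(t_cM_{z-a-c}).
\]
By induction, these are distinct proper subspaces of $t_aM_{z-a}$ as $c$ varies. Therefore the hyperplanes $t_cM_{z-c}$, $c\in A$, are all distinct, which is (iii).
\end{proof}

For homogeneous $m\neq0$, let $\ord_a(m)$ be the largest $j$ with $m\in t_a^jM$, and put $\ord_a(0)=\infty$. By (ii) and (iii),
\begin{equation}\label{eq:ord}
\ord_a(t_am)=\ord_a(m)+1,\qquad \ord_a(t_bm)=\ord_a(m)\quad(b\ne a).
\end{equation}

\section{Proof of Theorem \ref{th:main}}

In this section $A$ is a nondegenerate Sidon set with a fixed realization over a field $K$, and $M$ is the module of Lemma \ref{le:module}. Call $g\in\Gamma$ \emph{projective} if some $U\in GL_3(K)$ satisfies $U\pt(x)=\pt(x+g)$ for all $x\in\Gamma$. Call $s\in\Gamma$ \emph{repeated} if two different multisets of three elements of $A$ have sum $s$.

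\begin{lemma}\label{le:repeated}
If $s$ and $s'$ are repeated, then $s'-s$ is projective.
\end{lemma}

\begin{proof}
Write $s=a_1+a_2+a_3=b_1+b_2+b_3$ with two different multisets. They are disjoint because $A$ is a Sidon set. The polynomial
\[
\Phi=t_{a_1}t_{a_2}t_{a_3}-t_{b_1}t_{b_2}t_{b_3}
\]
is homogeneous of degree $(s,3)$, and $\pi\Phi=0$. By (\ref{eq:ord}) its two terms change $\ord_{a_1}$ by different amounts, so $\Phi$ is injective on $M$. For $z$ of level $d$, we obtain
\[
\Phi M_{z-(s,3)}=M_z\cap\ker\pi ,
\]
since the left side is contained in the right and both have dimension $\max\{d-2,0\}$.

The same holds for the polynomial $\Phi'$ associated with $s'$, so $\Phi M=\Phi'M$. Hence $u=\Phi^{-1}\Phi'$ is a module automorphism of $M$ of degree $(s'-s,0)$. It preserves $\Phi M$. For each $z$ of level at least two, there is consequently a unique $U_z\in GL_3(K)$ with $\pi u=U_z\pi$ on $M_z$. As $u$ commutes with $t_a$, we have $U_{z+a}=U_z$. The elements $(a,1)$ generate $\Gamma\times\Z$, so any two degrees can be made equal by adding such elements to both. Thus $U_z=U$ is independent of $z$. For $m\in M_{(x,0)}$,
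\[
U\pi m=U\pi t_a^2m=\pi ut_a^2m=\pi um ,
\]
and therefore $U\pt(x)=\pt(x+s'-s)$.
\end{proof}

\begin{lemma}\label{le:one}
If $a-b$ is projective for some distinct $a,b\in A$, then there is a set $A'$ that is classical over $K$ with $A\subset A'\subset\overline A$.
\end{lemma}

\begin{proof}
Choose $U$ with $U\pt(y-a)=\pt(y-b)$ for all $y$, and fix $c\in A\setminus\{a\}$. The points $\pt(y-a)$ and $\pt(y-b)$ span $\ell(y)$, and $\pt(y-c)$ is a point of $\ell(y)$ other than $\pt(y-a)$. So there is a unique $\beta(y)\in K$ with
\[
(U-\beta(y))\,\pt(y-a)=\pt(y-c).
\]

We claim that $\beta$ is constant. Fix $s\in\Gamma$, and let $\xi$ be a linear form with kernel $\ell(s-c)$. On the two-dimensional space $\ell(s-a)$, the kernel of $\xi$ is $\pt(s-a-c)$. The form $\xi U$ vanishes on this point too, since $U\pt(s-a-c)=\pt(s-b-c)$. Hence $\xi U=\beta_0\xi$ on $\ell(s-a)$ for some scalar $\beta_0$. Let $c'\in A\setminus\{c\}$, and let $v$ span $\pt(s-a-c')$. Then $\xi(v)\ne0$, while
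\[
(U-\beta(s-c'))v\in\pt(s-c'-c)\subset\ker\xi .
\]
So $\beta(s-c')=\beta_0$ for every $c'\ne c$. As $s$ is arbitrary, $\beta$ is invariant under the differences of $A\setminus\{c\}$. These generate $\Gamma$, and the claim follows.

Write $\beta_c$ for the constant. The matrix $U-\beta_c$ sends $\pt(x)$ to $\pt(x-(c-a))$ for every $x$. It is invertible because the points $\pt(x)$ span $K^3$. The elements $c-a$ generate $\Gamma$, so for each $g\in\Gamma$ some unit $h_g$ of the algebra $K[U]$ satisfies $h_g\pt(x)=\pt(x-g)$ for all $x$.

If $v$ spans $\pt(0)$, it follows that $K[U]v=K^3$. Thus $K[U]\cong R_f$, where $f$ is the characteristic polynomial of $U$ and $U$ corresponds to $t$. Moreover, $h\mapsto hv$ is a linear bijection from $R_f$ to $K^3$. Hence $h_g$ is determined up to a scalar by $\pt(-g)$, and $\iota(g)=[h_g]$ is an injective homomorphism from $\Gamma$ to $J_f$.

Finally, $\ell(a)=Tv$, and $h_g\ell(y)=\ell(y-g)$ because each line is spanned by its points. Applying $h_{x+s-a}$, we find that $\pt(x)\subset\ell(x+s)$ if and only if $\pt(a-s)\subset\ell(a)$. This is equivalent to $\iota(s-a)\in S_f$. So $A'=\iota^{-1}(\iota(a)S_f)$ equals $\overline A$.
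\end{proof}

\begin{lemma}\label{le:count}
If $n<k^2(k-1)/4$, then there is a set $A'$ that is classical over $K$ with $A\subset A'\subset\overline A$.
\end{lemma}

\begin{proof}
There are $k\binom k2>2n$ pairs $(\{a,b\},c)$, where $c\in A$ and $\{a,b\}$ is a multiset from $A\setminus\{c\}$. Three of them must satisfy
\[
a+b-c=a'+b'-c'=a''+b''-c'' .
\]
By the Sidon property, $c,c',c''$ are distinct. The element $a+b+c'=a'+b'+c$ is repeated, since $c$ occurs only on the right. Likewise $a+b+c''$ is repeated. By Lemma \ref{le:repeated}, $c''-c'$ is projective, and Lemma \ref{le:one} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Both ``if'' statements follow from Proposition \ref{prop:classical}. Conversely, an embedding gives a realization over $\F_q$ by Lemma \ref{le:realization}. Lemma \ref{le:count} then gives a classical set $A'$ with $A\subset A'\subset\overline A$. If the embedding is induced, then $\overline A=A$, and so $A=A'$.
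\end{proof}

\section{Proof of Theorem \ref{th:curves}}

In this section $K=\overline{\F}_p$. We use Riemann-Roch, Serre duality, and cohomology and base change for integral curves. We also use that $\Pic^d(C)$ is an irreducible variety with a universal line bundle \cite[Chapters 8 and 9]{blr}.

Let $\OO$ be the local ring of a curve at a point, with maximal ideal $\mm$ and fraction field $F$. For fractional ideals $I,I'$, write $I:I'=\{h\in F:hI'\subset I\}$ and $I^*=\OO:I$. We always have $\dim_K\mm^*/\OO\ge1$, and the point is \emph{Gorenstein} if equality holds. A curve is non-Gorenstein if some point is not Gorenstein. By a theorem of Bass \cite[Section 6]{bass}, at a Gorenstein point $I^{**}=I$ for every nonzero fractional ideal $I$.

If $I$ is not principal, then it is not invertible, so $II^*\subset\mm$. In particular, at a singular point $\mm^*=\mm:\mm$, which is a ring finite over $\OO$. Note also that a nonzero section of a line bundle of degree at most one cannot vanish at a singular point, since locally it would generate $\mm$. Thus the line bundles of degree zero or one that have a nonzero section are $\OO_C$ and the $\OO_C(P)$ with $P$ smooth.

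\begin{lemma}\label{le:tocurve}
Given a realization over $K$ of a nondegenerate Sidon set $A$, there is a set $A'$ cut out by a non-Gorenstein curve with $A\subset A'\subset\overline A$.
\end{lemma}

\begin{proof}
Let $\widetilde M\supset M$ be the graded module obtained by inverting all the $t_a$. The maps $\pi$ and $\ord_a$ extend to $\widetilde M$, with $\pi t_a=\pi$ and (\ref{eq:ord}) still valid. By cancelling denominators one variable at a time, we see that a homogeneous element lies in $M$ exactly when all its orders are nonnegative.

For $D\in\Z^A$, put $t^D=\prod t_a^{D_a}$, $\deg D=\sum D_a$, and $\overline D=\sum D_a(a,1)\in\Gamma\times\Z$. Let $\Lambda=\{D:\overline D=0\}$, so that $\Z^A/\Lambda\cong\Gamma\times\Z$. Let $W$ be the component of $\widetilde M$ of degree zero, and put
\[
W_D=t^{-D}M_{\overline D}=\{w\in W:\ord_a(w)\ge-D_a\text{ for all }a\}.
\]
Then $\dim W_D=\max\{\deg D+1,0\}$ and $\pi W_D=\pi M_{\overline D}$.

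Let $R$ be the algebra of endomorphisms of $\widetilde M$ generated by the $t^\lambda$ with $\lambda\in\Lambda$. It is commutative and finitely generated. By (\ref{eq:exact}), $W$ is spanned by the one-dimensional spaces $W_D$ with $\deg D=0$. These $D$ form $n$ classes modulo $\Lambda$, so $W$ is a finitely generated $R$-module.

\smallskip
\noindent\textit{Step 1:} Valuations on $R$.

Fix $a\in A$ and a nonzero $h\in R$. Let $v_a(h)$ be the minimum of $\ord_a(hm)-\ord_a(m)$ over the nonzero homogeneous $m\in\widetilde M$. The minimum exists because $h$ is given by a Laurent polynomial. We claim that every such $m$ attains it:
\begin{equation}\label{eq:val}
\ord_a(hm)=\ord_a(m)+v_a(h).
\end{equation}
Let $m_0$ attain the minimum. After multiplying by powers of $t_a$, we may assume that $\ord_a(m)=\ord_a(m_0)=0$. By nondegeneracy, there are monomials $\mu,\mu_0$ in the variables other than $t_a$ such that $\mu m$ and $\mu_0m_0$ lie in the same space $M_z$. Both are nonzero in the one-dimensional space $M_z/t_aM_{z-a}$. So $\mu m=c\mu_0m_0+m_1$ with $c\in K^*$ and $\ord_a(m_1)>0$. Applying $h$ gives (\ref{eq:val}).

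It follows that $R$ is a domain, that $W$ is torsion-free, and that $v_a$ extends to a valuation of the fraction field $F$ of $R$, trivial on $K$. We have $v_a(t^\lambda)=\lambda_a$. Nondegeneracy gives a $\lambda\in\Lambda$ with $\lambda_a=1$, so the value group is $\Z$. For $a\neq b$ there is a $\lambda\in\Lambda$ with $\lambda_a=n$ and $\lambda_b=-n$, so the valuations $v_a$ are distinct.

\smallskip
\noindent\textit{Step 2:} A smooth curve.

Let $0\ne\lambda\in\Lambda$, write $\lambda=\lambda^+-\lambda^-$ in terms of its positive and negative parts, and put $h=t^\lambda$. Since $h\notin K$, it is transcendental over $K$. Suppose that $w_1,\dots,w_d\in W_E$, where $E\ge0$, are linearly independent over $K(h)$. For every $j\geq 0$, the $d(j+1)$ elements $h^iw_l$ with $0\le i\le j$ are linearly independent over $K$ and lie in $W_{E+j\lambda^-}$. Letting $j\to\infty$ gives $d\le\deg\lambda^-$. By clearing denominators in $W\otimes_RF$, we conclude that
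\[
[F:K(h)]\cdot\operatorname{rank}_RW\le\deg\lambda^- .
\]
So $F$ is the function field of a smooth projective curve $X$, and the $v_a$ correspond to distinct points $P_a\in X$. The poles of $h$ at these points already give $[F:K(h)]\ge\deg\lambda^-$. Therefore $W$ has rank one, and $h$ has degree $\deg\lambda^-=\deg\lambda^+$. Hence
\begin{equation}\label{eq:div}
\operatorname{div}(t^\lambda)=\sum_a\lambda_aP_a .
\end{equation}
In particular, the integral closure $\widetilde R$ of $R$ is the ring of functions on $X$ that are regular away from the $P_a$.

\smallskip
\noindent\textit{Step 3:} A singular curve.

Identify $W$ with a fractional ideal of $R$, and put $N=W\cap\ker\pi$, so that $W/N\cong K^3$. Let
\[
\mm=\{h\in F:hW\subset N\},\qquad R_1=K+\mm .
\]
Then $R_1$ is a ring, $\mm$ is a maximal ideal of it, and $W$ and $N$ are $R_1$-modules. We have $R\subset R_1$ because $t^\lambda-1\in\mm$, and $R_1\subset\widetilde R$ because $R_1W\subset W$. Adding the smooth points $P_a$ to $\operatorname{Spec}R_1$ gives a curve $C$ with normalization $X$. Let $o\in C$ be the point defined by $\mm$. Then
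\begin{equation}\label{eq:eval}
\pi(hw)=h(o)\pi(w)\qquad(h\in R_1,\ w\in W).
\end{equation}

\smallskip
\noindent\textit{Step 4:} The point $o$ is not Gorenstein.

In this step only, localize at $o$ and write $\OO$ for the local ring. We still have $\mm=N:W$ and $\dim W/N=3$. Since $\dim W/\mm W\ge3$, the ideal $W$ is not principal. So $o$ is singular, $\OO'=\mm^*$ is a semilocal ring, and $WW^*\subset\mm$.

Suppose that $o$ is Gorenstein. From $\OO'WW^*\subset\OO$ we get $\OO'W\subset W^{**}=W$, so $W$ is an $\OO'$-module. Also
\[
\mm=N^{**}:W=(N^*W)^*,
\]
and hence $N^*W=\OO'$. Thus $W$ is an invertible fractional ideal of $\OO'$, and so it is principal over $\OO'$. But then $W/\mm W\cong\OO'/\mm$ has dimension two, a contradiction.

\smallskip
\noindent\textit{Step 5:} The embedding of $\Gamma$.

Each $t^\lambda$ is a unit of $R_1$. By (\ref{eq:div}), the map $D\mapsto\OO_C(\sum D_aP_a)$ therefore factors through $\Gamma\times\Z$. Let $\iota(s)$ and $\gamma$ be the images of $(s,0)$ and $(0,1)$.

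Suppose that $\overline D=(s,j)$ with $j\in\{0,1\}$, and that the corresponding line bundle has a nonzero section. This is an element $h\in R_1$ with $v_a(h)\ge-D_a$ for all $a$, and $h(o)\ne0$ because $o$ is singular. Equation (\ref{eq:val}) extends to the action of $R_1$ on $W$, so $hW_E\subset W_{E+D}$ for every $E$. Take $\overline E=(x,0)$ and apply (\ref{eq:eval}). For every $x\in\Gamma$, we obtain $\pt(x)=\pt(x+s)$ if $j=0$, and $\pt(x)\subset\ell(x+s)$ if $j=1$.

The first case shows that $\iota$ is injective. The second shows that the set $A'$ cut out by $C$ using $\iota$ and $\gamma$ lies in $\overline A$. Finally, $A\subset A'$ because $\gamma\otimes\iota(a)=\OO_C(P_a)$.
\end{proof}

\begin{lemma}\label{le:fromcurve}
Let $A$ be cut out by a non-Gorenstein curve $C$ over $K$, with $|A|\ge3$. Then $A$ has a realization over $K$ in which $\pt(x)\subset\ell(y)$ only when $y-x\in A$.
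\end{lemma}

\begin{proof}
Let $g$ be the arithmetic genus of $C$, and let $\mm$ be the ideal sheaf of a non-Gorenstein point $o$. Put $\OO'=\mm:\mm$ and $V=\OO'/\mm$. Then $\dim V=r+1$ with $r\ge2$. The sheaf $\OO'$ is the structure sheaf of a partial normalization of $C$, whose arithmetic genus is $e=g-r$. In particular, $g\ge2$.

Let $L$ be a line bundle on $C$ of degree $d$, and put $L'=L\otimes\OO'$. The space $L'/\mm L$ is $V$ tensored with the fiber of $L$ at $o$, so it is identified with $V$ up to a scalar. Hence the image of $H^0(L')$ is a well-defined subspace $V(L)\subset V$. For every smooth point $P$,
\begin{equation}\label{eq:incl}
V(L)\subset V(L(P)).
\end{equation}
Call $L$ \emph{good} if $H^1(L')=0$ and $H^0(\mm L)=0$. In that case $\dim V(L)=d+1-e$. The good bundles form an open subset of $\Pic^d(C)$, on which $L\mapsto V(L)$ is a morphism to a Grassmannian.

We need the following observation. If $\mathcal G$ is torsion-free of rank one and $D$ is a sum of $d$ general smooth points, then
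\begin{equation}\label{eq:general}
h^1(\mathcal G(D))=\max\{h^1(\mathcal G)-d,0\},\qquad
h^0(\mathcal G(D))=\max\{h^0(\mathcal G),\chi(\mathcal G)+d\}.
\end{equation}
Indeed, the dual of $H^1(\mathcal G(P))$ consists of the maps $\mathcal G\to\omega_C$ that vanish at $P$, and a nonzero map does not vanish at a general point.

\smallskip
\noindent\textit{Claim.} Let $\eta$ be a line bundle of degree $j\in\{0,1\}$ with $H^0(\eta)=0$. For general $L\in\Pic^e(C)$, both $L$ and $L\otimes\eta$ are good, and $V(L)\not\subset V(L\otimes\eta)$.

The condition is open, so one example suffices. Take $L=\OO_C(D)$, where $D$ is a sum of $e$ general points. A line bundle of degree $j$ on an integral curve has at most $j+1$ independent sections. Thus $h^1(\OO')$ and $h^1(\eta')$ are at most $e$, and (\ref{eq:general}) gives
\[
h^1(\OO'(D))=h^1(\eta'(D))=0,\qquad h^0(L)=1,\qquad h^0(\eta(D))=\max\{0,j+1-r\}=0 .
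\]
The section $1$ of $L$ does not vanish at $o$. So both bundles are good, and $V(L)$ is the subspace $\OO_C/\mm$ of $V$. A section of $\eta'(D)$ whose image spans this subspace would be a nonzero section of $\eta(D)$. There is no such section, which proves the claim.

\smallskip
If $\xi\in\Pic^0(C)$ is nontrivial, then (\ref{eq:general}) and $g\ge2$ give $H^0(\xi(P))=0$ for general $P$. Apply the claim to $\eta=\xi(P)$ and compare with (\ref{eq:incl}). We find that a general $L_1\in\Pic^{e+1}(C)$ is good and satisfies $V(L_1)\ne V(L_1\otimes\xi)$.

Now take a general $L\in\Pic^e(C)$ and define
\[
\pt(x)=V(L\otimes\iota(x)),\qquad \ell(y)=V(L\otimes\gamma\otimes\iota(y)).
\]
Since $\Gamma$ is finite, we are imposing only finitely many nonempty open conditions on $L$. The claim with $j=0$ shows that the $\pt(x)$ are distinct points of $\PP(V)$. The preceding paragraph shows that the $\ell(y)$ are distinct lines. By (\ref{eq:incl}) and the claim with $j=1$, we have $\pt(x)\subset\ell(y)$ exactly when $y-x\in A$. A general linear map $V\to K^3$ is injective on any given finite collection of subspaces of dimension at most three, so it preserves all these properties.
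\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curves}]
All the ``only if'' statements follow from Lemmas \ref{le:realization} and \ref{le:tocurve}. For the converse it is enough to treat a set $A$ that is cut out by a non-Gorenstein curve. Take the realization of Lemma \ref{le:fromcurve} and replace it by its image under a general $\Theta\in GL_3(K)$.

For independent vectors $v,w$, the product $\Theta v\cdot\Theta w$ is nonzero for general $\Theta$. So we may assume that no two of the points $\pt(x)$ are orthogonal, and that no $\pt(x)$ equals any $\ell(y)^\perp$. The points $\ell(y)^\perp$ transform by the inverse transpose of $\Theta$, so we may also assume that no two of them are orthogonal. All these points are defined over a finite field $\F_q\subset K$. Send $x$ in the first part of $B(\Gamma,A)$ to $\pt(-x)$, and $y$ in the second part to $\ell(y)^\perp$. This is an induced embedding in $ER_q$.
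\end{proof}

\section{Proof of Theorem \ref{th:dense}}

In this section we consider a sequence of Sidon sets satisfying the embedding hypothesis, with $k\to\infty$ and $n=(1+o(1))k^2$. It suffices to prove the conclusion for all sufficiently late terms. These sets are nondegenerate. By Lemmas \ref{le:realization} and \ref{le:count}, we may assume after a translation that $\Gamma\le J_f$ and $A\subset S_f$, where $f$ is a cubic over $K=\overline{\F}_q$. What remains is to find a field of definition with about $k$ elements.

We write $\Gamma$ multiplicatively. View $T$ and $R_f$ as the spaces of binary linear and quadratic forms, and $A$ as a subset of the projective line $\PP(T)$. For $\delta>0$, put
\[
Y_\delta=\{\mu\in PGL_2(K):|A\setminus\mu A|\le\delta k\}.
\]
These sets are closed under inversion, and $Y_\delta Y_{\delta'}\subset Y_{\delta+\delta'}$. If $\delta=o(1)$, then each element of $Y_\delta$ maps $(1-o(1))k^3$ ordered triples of distinct points of $A$ into $A$. A triple and its image determine the map, so
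\begin{equation}\label{eq:upper}
|Y_\delta|\le(1+o(1))k^3\qquad\text{whenever }\delta=o(1).
\end{equation}

\noindent\textit{Step 1:} Many involutions nearly preserve $A$.

For $g\in\Gamma$, the space $gT$ is a pencil of quadratic forms. Only scalars $u$ satisfy $uT=T$, so different $g$ give different pencils. If the members of $gT$ have a common factor $h\in T$, then $gT=hT$. In that case $h$ is a unit and $g=[h]\in S_f$.

Thus for $g\notin S_f$ the pencil defines a map of degree two on the projective line. This map is separable, except for the pencil of squares in characteristic two. In the separable case there is an involution $\sigma_g\in PGL_2(K)$ that exchanges the two factors of each member, and $\sigma_g$ determines $g$.

If $a,b,c\in A$ and $ab=gc$, then $\sigma_g(a)=b$ whenever $\sigma_g$ is defined. At most $2k^2$ triples $(a,b,c)$ give $g\in S_f$, since $S_f$ is a Sidon set. At most $k$ give the inseparable pencil. Hence
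\[
\sum_g|A\cap\sigma_gA|\ge k^3-3k^2 .
\]
The sum has at most $(1+o(1))k^2$ terms, each at most $k$. So for some $\delta=o(1)$, the set $Y_\delta$ contains a set $I$ of $(1-o(1))k^2$ involutions.

\smallskip
\noindent\textit{Step 2:} A group of order $(1+o(1))k^3$.

Fix $\mu\ne1$, and suppose that $\mu=\sigma\sigma'$ has $m\ge2$ solutions with $\sigma,\sigma'\in I$. Matrices representing these $\sigma$ lie in the two-dimensional space defined by $\tr\sigma=\tr(\sigma\mu)=0$. If two of the maps $\sigma$ agree at a point, then all of them do, and this happens at no more than two points. Counting pairs $(a,\sigma(a))\in A^2$ away from those points gives $m((1-\delta)k-2)\le k^2$. Therefore
\[
|Y_{2\delta}|\ge\frac{|I|^2-|I|}{(1+o(1))k}=(1-o(1))k^3 .
\]

We now use the standard argument for sets of very small doubling. If $\mu\in Y_{8\delta}$, then $Y_{2\delta}$ and $\mu Y_{2\delta}$ both lie in $Y_{10\delta}$. By (\ref{eq:upper}) they intersect, so $\mu\in Y_{4\delta}$. Hence $H=Y_{4\delta}$ is a group, and $|H|=(1+o(1))k^3$.

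\smallskip
\noindent\textit{Step 3:} A subfield.

By Dickson's classification \cite{dickson}, a finite subgroup of $PGL_2(K)$ has order at most 60, or preserves a set of one or two points, or is conjugate to $PSL_2(r)$ or $PGL_2(r)$ for a finite subfield $\F_r$. In the second case a subgroup of index at most two fixes a point. The proof of (\ref{eq:upper}), with pairs in place of triples, would then give $|H|=O(k^2)$. So $H$ is of the third kind, and $r\ge(1-o(1))k$.

The group $H$ has an orbit $O$ projectively equivalent to $\PP^1(\F_r)$, and all its other orbits have size at least $(r^2-r)/2$. Averaging over $H$ and summing over its orbits $O'$, we get
\[
(1-4\delta)k\le\frac1{|H|}\sum_{\mu\in H}|A\cap\mu A|
=\sum_{O'}\frac{|A\cap O'|^2}{|O'|}
\le\frac{|A\cap O|^2}{r+1}+\frac{2k^2}{r^2-r}.
\]
It follows that $r=(1+o(1))k$, and that $A_0=A\cap O$ has $(1-o(1))k$ elements.

\smallskip
\noindent\textit{Step 4:} Descent to $\F_r$.

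Choose a basis $a_0,h$ of $T$ such that $[a_0]\in A_0$ and the nonzero $\F_r$-linear combinations of $a_0,h$ represent the points of $O$. The elements $1,h/a_0,(h/a_0)^2$ form a basis of $R_f$. Replace $A$ by $a_0^{-1}A$, replace $t$ by $h/a_0$, and replace $f$ by the minimal polynomial of $h/a_0$. Now every element of $A_0$ is represented by a polynomial over $\F_r$.

We claim that $f\in\F_r[t]$. Otherwise, raising the coefficients of $f$ to the power $r$ gives a monic cubic $f_1\ne f$. Suppose that two different 3-subsets of $A_0$ have the same product in $J_f$. Their products as polynomials are nonproportional elements $h_1,h_2\in\F_r[t]$ of degree at most three, and $f$ lies in their $K$-span. So does $f_1$, and hence $h_1,h_2\in Kf+Kf_1$. Up to scalars, this pencil contains at most $r+1$ nonzero polynomials over $\F_r$. Therefore $n\ge\binom{|A_0|}{3}-(r+1)$, which is false for large $k$. This proves the claim.

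Let $J\le J_f$ be the group defined by $f$ over $\F_r$. It contains $A_0$. The quotients of elements of $A_0$ make up more than half of $\Gamma$, so $\Gamma\le J$. Since $|J|\le r^2+r+1<2n$, we have $\Gamma=J$. Finally, $A$ lies in $J\cap S_f$, which is the set $S_f$ formed over $\F_r$. This completes the proof of Theorem \ref{th:dense}.

\section{Concluding Remarks}

Nondegeneracy costs only a few elements. Given any Sidon set, first pass to the smallest coset containing it. As long as deleting one element makes this coset smaller, delete that element and pass to the new coset. Each deletion at least halves the group, so there are at most $\log_2n$ deletions. A realization restricts to a realization of the remaining set, translated into its subgroup. That set is nondegenerate unless it has at most two elements. Thus, for an arbitrary Sidon set with a realization, Lemma \ref{le:tocurve} describes all but $\log_2n+2$ of its elements. The assumption $k\ge34$ was used only in Lemma \ref{le:realization}, to recover the incidences that correspond to loops.

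Three questions are not settled here. First, Theorem \ref{th:main} and Proposition \ref{prop:sharp} determine the order of magnitude of the threshold but not its constant.

\begin{problem}
For fixed $\varepsilon>0$ and large $k$, does Theorem \ref{th:main} hold for all $n\le(1-\varepsilon)k^3$?
\end{problem}

Second, beyond this threshold Theorem \ref{th:curves} is a complete criterion for $B(\Gamma,A)$, but it gives only a necessary condition for $G(\Gamma,A)$. The general line bundle used in Lemma \ref{le:fromcurve} need not produce a realization that is symmetric under a polarity.

Third, the full conjecture of Eberhard and Manners remains open. Theorem \ref{th:dense} shows that in any sequence of counterexamples, the sum graphs eventually embed in no Erd\H{o}s-R\'enyi graph.

\end{document}
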